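\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Liesl}[1]{\mathfrak{sl}_{#1}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TP}{\mathcal{T}^2}
\newcommand{\PB}{\{\cdot\,,\cdot\}_{\RR}}
\newcommand{\pb}[1]{\{#1\}_{\RR}}
\newcommand{\inn}[2]{\langle #1\,\vert\,#2\rangle}
\newcommand{\diff}{\mathsf{d}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Rk}{Rk}
\DeclareMathOperator{\card}{card}

\title{A short proof of the integrability of the $2$-Toda lattice\\
on a simple Lie algebra}
\author{Claude}
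\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Ben Abdeljelil's theorem that the $2$-Toda lattice
of a complex simple Lie algebra is Liouville integrable. The original proof
derives the independence of the constants of motion from an unpublished
theorem of Ra\"is. Here it is read off from one polynomial in the spectral
parameter, and one formula for the bracket gives both the Poisson structure
of the phase space and its rank. Only textbook facts about simple Lie
algebras are used.
\end{abstract}

\tableofcontents

\section{Introduction}

For $\Liesl{n}(\C)$, the unknowns of the \emph{$2$-Toda lattice} are two
traceless Hessenberg matrices
\[
L=\begin{pmatrix}
*&1&&0\\ \vdots&\ddots&\ddots&\\ \vdots&&\ddots&1\\ *&\cdots&\cdots&*
\end{pmatrix},
\qquad
M=\begin{pmatrix}
*&\cdots&\cdots&*\\ *&\ddots&&\vdots\\ &\ddots&\ddots&\vdots\\ 0&&*&*
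\end{pmatrix},
\]
which evolve in two times according to
\begin{equation}\label{lax}
\frac{\partial(L,M)}{\partial t}=[(L_+,L_+),(L,M)],
\qquad
\frac{\partial(L,M)}{\partial s}=[(M_-,M_-),(L,M)].
\end{equation}
Here $x=x_++x_-$, with $x_+$ upper triangular and $x_-$ strictly lower
triangular. For infinite matrices these equations belong to the hierarchy of
Ueno and Takasaki \cite{UT}, whose Hamiltonian structures are studied in
\cite{Carlet}. Ben Abdeljelil \cite{BAnote,BA} extended the finite system to
all simple Lie algebras and proved its integrability. Our aim is to simplify
that proof.

Let $\g$ be a complex simple Lie algebra of rank $\ell$, with Killing form
$\inn{\cdot}{\cdot}$, Cartan subalgebra $\h$, simple roots
$\alpha_1,\dots,\alpha_\ell$ and non-zero root vectors $e_\alpha$. The height
of roots defines a grading $\g=\bigoplus_k\g_k$, with $\g_0=\h$ and
$\inn{\g_k}{\g_l}=0$ for $k+l\neq0$. We write $x_k$ for the component of
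$x\in\g$ in $\g_k$, and $x_+$, $x_-$ for its components in $\g_{\geqslant0}$,
$\g_{<0}$. The \emph{$2$-Toda lattice of $\g$} is the system (\ref{lax}) on
the affine space
\[
\TP:=(e+\g_{\leqslant0})\times\g_{\geqslant-1},
\qquad e:=e_{\alpha_1}+\dots+e_{\alpha_\ell}.
\]
Its Poisson structure $\PB$, recalled in Section \ref{sec:square}, comes from
the endomorphism
\begin{equation}\label{R}
\RR(x,y):=(R(x-y)+y,\,R(x-y)+x),\qquad Rx:=x_+-x_-,
\end{equation}
of $\g^2:=\g\times\g$. Fix any homogeneous generators $P_1,\dots,P_\ell$ of
the $\Ad$-invariant polynomials on $\g$, of degrees
$m_1+1\leqslant\dots\leqslant m_\ell+1$, and expand
\begin{equation}\label{F}
P_i(\lambda L-M)=\sum_{j=0}^{m_i+1}(-1)^{m_i+1-j}\lambda^jF_{j,i}(L,M).
\end{equation}
Let $\FF$ be the family of all the $F_{j,i}$. As in
\cite[Definition 4.13]{AMV}, a family of functions on a Poisson manifold of
dimension $d$ and (maximal) rank $2r$ is an \emph{integrable system} if it is
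involutive, has $d-r$ members, and their differentials are independent on a
dense open set. The main result of \cite{BA} reads as follows.

\begin{maintheorem}
For every complex simple Lie algebra $\g$, the restriction of $\FF$ to $\TP$
is an integrable system on the Poisson manifold $(\TP,\PB)$.
\end{maintheorem}

The difficult point is independence. In \cite{BA} the family is cut in two.
One part is treated by Kostant's differential criterion for regularity, the
other by an unpublished theorem of Ra\"is on the higher derivatives of the
$P_i$, which is quoted there without proof. We need neither result. Our steps
are these.
\begin{itemize}
\item Involutivity (Proposition \ref{inv}) is a short computation in which
$R$ cancels at once. The case of equal spectral parameters, for which
\cite{BA} uses the commutativity of regular centralizers, needs no separate
treatment.
\item For independence (Proposition \ref{ind}) we compute the common kernel
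of the differentials, rather than the differentials themselves. The line
$\lambda e-h$, where $h$ is the grading element, is conjugated to the single
point $-h$. The graded components of a tangent vector then appear at distinct
powers of $\lambda$, so all of $\FF$ is treated at once.
\item A single formula, (\ref{onT}), shows that $\TP$ is a Poisson
submanifold and gives the rank at each of its points (Propositions \ref{sub}
and \ref{rank}). It replaces the lemma on affine Poisson submanifolds, the
passage to a quotient Lie algebra and the computation in coordinates of
\cite{BA}.
\end{itemize}

Several ingredients are borrowed. The splitting of $\g^2$ goes back to
Semenov-Tian-Shansky \cite{STS}. The point and the subspace on which we test
independence are those of \cite{BA}, up to the normalization of $h$, and
(\ref{onT}) is a pointwise form of the product decomposition found there.
The orthogonality argument in Proposition \ref{inv} is the usual one in the
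argument shift method of Mishchenko and Fomenko \cite{MF}. The use of a
principal $\Liesl{2}$ and of conjugation by $\exp(\lambda\ad_e)$ is also a
known device in that theory. Proposition \ref{ind} is essentially dual to the
statement of Ra\"is, and is closely related to the work of Tarasov
\cite{Tarasov} and Kostant \cite{Kostant} on shifted invariants restricted to
$e+\g_{\leqslant0}$. No result of these papers is assumed below.

\section{The Poisson $\RR$-bracket and commuting functions on the square of
$\g$}\label{sec:square}

\subsection{The $\RR$-matrix and its linear Poisson structure}

Gradients on $\g$ are taken with respect to the Killing form, and gradients
on $\g^2$ with respect to the non-degenerate invariant form
\[
\inn{(x,y)}{(x',y')}_2:=\inn{x}{x'}-\inn{y}{y'}.
\]
For holomorphic functions $F,G$ on $\g^2$, the bracket at $Z=(L,M)$ is
\begin{equation}\label{bracket}
\pb{F,G}(Z):=\tfrac12
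\inn{Z}{[\RR\nabla_ZF,\nabla_ZG]+[\nabla_ZF,\RR\nabla_ZG]}_2 .
\end{equation}
The space $\g^2$ is the direct sum of two subalgebras, the diagonal and
$\g_{<0}\times\g_{\geqslant0}$:
\begin{equation}\label{split}
(x,y)=(u,u)+(p,q),\qquad u=x_++y_-,\quad p=x_--y_-,\quad q=y_+-x_+ .
\end{equation}
By (\ref{R}), $\RR$ equals $1$ on the first and $-1$ on the second. Hence
$\frac12([\RR\,\cdot,\cdot]+[\cdot,\RR\,\cdot])$ is the direct sum of the Lie
bracket of the first and the opposite of the Lie bracket of the second. Thus
(\ref{bracket}) is a Lie--Poisson bracket. If $\nabla_ZF=(u,u)+(p,q)$ and
$\nabla_ZG=(u',u')+(p',q')$ as in (\ref{split}), then
\begin{equation}\label{three}
\pb{F,G}(Z)=\inn{L-M}{[u,u']}-\inn{L}{[p,p']}+\inn{M}{[q,q']}.
\end{equation}

\subsection{Functions in involution on $\g^2$}

\begin{proposition}\label{inv}
Any two members of $\FF$ Poisson commute on $\g^2$.
\end{proposition}

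\begin{proof}
Fix $\lambda\neq\mu$ and put $F:=P_i(\lambda L-M)$, $G:=P_k(\mu L-M)$. At
$Z=(L,M)$ we have $\nabla_ZF=(\lambda a,a)$ and $\nabla_ZG=(\mu b,b)$, where
$a:=\nabla_{\lambda L-M}P_i$ and $b:=\nabla_{\mu L-M}P_k$. Since $P_i$ and
$P_k$ are invariant,
\begin{equation}\label{comm}
[a,\lambda L-M]=0,\qquad [b,\mu L-M]=0 .
\end{equation}
So $[a,b]$ is orthogonal to $\lambda L-M$ and to $\mu L-M$, hence to $L$ and
to $M$.

By (\ref{comm}), both components of $[\nabla_ZG,Z]$ equal $[b,M]$. By
(\ref{R}), the first component of $\RR\nabla_ZF$ minus the second is
$(1-\lambda)a$. Therefore
\[
\inn{Z}{[\RR\nabla_ZF,\nabla_ZG]}_2
=\inn{\RR\nabla_ZF}{[\nabla_ZG,Z]}_2
=(1-\lambda)\inn{[a,b]}{M}=0 .
\]
Exchanging $F$ and $G$ shows that the other term of (\ref{bracket}) is zero
too. Now $\pb{F,G}(Z)$ is a polynomial in $(\lambda,\mu)$ which vanishes for
$\lambda\neq\mu$, so all its coefficients vanish. Up to sign, they are the
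numbers $\pb{F_{j,i},F_{j',k}}(Z)$.
\end{proof}

\section{Liouville integrability on the phase space $\TP$}

Let $N$ be the number of positive roots, so that
\[
\dim\g=2N+\ell,\qquad \dim\TP=(N+\ell)+(N+2\ell)=2N+3\ell .
\]
Define $h\in\h$ by $\alpha_i(h)=1$ for all $i$. Then $\ad_h$ acts on $\g_k$
as the scalar $k$. In particular $[h,e]=e$, no root vanishes at $h$, and
$[h,\g]=\bigoplus_{k\neq0}\g_k$. We use three standard facts.
\begin{enumerate}
\item[(A)] The restrictions of $P_1,\dots,P_\ell$ to $\h$ are basic
invariants of the Weyl group (Chevalley's restriction theorem,
\cite[Section 7.3]{Dixmier}). Their Jacobian is therefore a non-zero constant
times the product of the positive roots (\cite{Steinberg},
\cite[Section 3.13]{HumR}). Comparing degrees gives $\sum_im_i=N$, so
\begin{equation}\label{card}
\card\FF=\sum_{i=1}^{\ell}(m_i+2)=N+2\ell .
\end{equation}
\item[(B)] For $k\geqslant0$, the map $\ad_e^k$ is injective on $\g_{-k}$.
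Indeed, the $[e_{\alpha_i},e_{-\alpha_i}]$ form a basis of $\h$, and if
$2h=\sum_ic_i[e_{\alpha_i},e_{-\alpha_i}]$, then
$(e,2h,\sum_ic_ie_{-\alpha_i})$ is an $\Liesl{2}$-triple for which $\g_{-k}$
has weight $-2k$. In a finite-dimensional $\Liesl{2}$-module, $e$ kills no
non-zero vector of negative weight \cite[Section 7.2]{HumL}.
\item[(C)] For every $x\in\g$ we have $\dim[x,\g]\leqslant2N$, because
equality holds on the dense set of regular semisimple elements.
\end{enumerate}

\subsection{The phase space is Poisson and the flows are Hamiltonian}

\begin{proposition}\label{sub}
With the notation of (\ref{three}), at every $Z=(L,M)\in\TP$ we have
\begin{equation}\label{onT}
\pb{F,G}(Z)=\inn{[L-M,u]}{u'}
+\inn{[M_{-1},q_0]}{q'_1}-\inn{[M_{-1},q'_0]}{q_1}.
\end{equation}
Consequently $\PB$ restricts to a Poisson structure on $\TP$.
\end{proposition}

\begin{proof}
The middle term of (\ref{three}) vanishes, since $L\in\g_{\leqslant1}$ and
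$[p,p']\in\g_{\leqslant-2}$. Since $M\in\g_{\geqslant-1}$ and
$[q,q']\in\g_{\geqslant1}$, the last term is
$\inn{M_{-1}}{[q_0,q'_1]-[q'_0,q_1]}$. Invariance of the Killing form now
gives (\ref{onT}).

If $F$ vanishes on $\TP$, then $\nabla_ZF$ lies in
$(\g_{\leqslant0}\times\g_{\geqslant-1})^\perp=\g_{<0}\times\g_{\geqslant2}$.
This means that $u=q_0=q_1=0$, so $\pb{F,G}$ vanishes on $\TP$ for every $G$.
Hence $\TP$ is a Poisson submanifold.
\end{proof}

\begin{remark}
The link between $\FF$ and the equations (\ref{lax}) is as follows. Let $H$
be $\frac12\inn{L}{L}$ or $-\frac12\inn{M}{M}$. As $P_1$ is proportional to
the Killing quadratic form, $H$ is a multiple of $F_{2,1}$ or of $F_{0,1}$.
Its gradient, $(L,0)$ or $(0,M)$, commutes with $Z$. By (\ref{bracket}), the
vector field $\pb{\cdot\,,H}$ is therefore
$[\frac12\RR\nabla_ZH,Z]=[\frac12(\RR+1)\nabla_ZH,Z]$. By (\ref{split}),
$\frac12(\RR+1)\nabla_ZH$ is $(L_+,L_+)$ or $(M_-,M_-)$, and we recover the
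two flows (\ref{lax}).
\end{remark}

\subsection{Proof of integrability}

\begin{theorem}\label{main}
The family $\FF_{|\TP}$ is an integrable system on $(\TP,\PB)$.
\end{theorem}

\begin{proof}
The family is involutive by Propositions \ref{inv} and \ref{sub}, and
independent by Proposition \ref{ind} below. Proposition \ref{rank} below and
(\ref{card}) give
\[
\dim\TP-\tfrac12\Rk(\TP,\PB)=(2N+3\ell)-(N+\ell)=\card\FF .\qedhere
\]
\end{proof}

\subsubsection{The family $\FF$ is independent on $\TP$}

\begin{proposition}\label{ind}
The differentials of the functions $F_{j,i}|_{\TP}$ are independent at
$(e,h)$, and hence on a dense open subset of $\TP$.
\end{proposition}

\begin{proof}
The subspace $\g_{\leqslant0}\times\h$ of the tangent space of $\TP$ has
dimension $N+2\ell=\card\FF$. So it is enough to show that a vector
$(x,y)\in\g_{\leqslant0}\times\h$ killed by every $\diff_{(e,h)}F_{j,i}$ is
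zero.

Put $P:=(P_1,\dots,P_\ell):\g\to\C^\ell$. The differential $\diff_{-h}P$
vanishes on $[h,\g]=\bigoplus_{k\neq0}\g_k$ by invariance, and it is
injective on $\h$ by (A). Thus, for $z\in\g$,
\begin{equation}\label{kernel}
\diff_{-h}P(z)=0\iff z_0=0 .
\end{equation}
The inner automorphism $\sigma_\lambda:=\exp(-\lambda\ad_e)$ preserves $P$.
It fixes $e$ and sends $h$ to $h+\lambda e$, so
$\sigma_\lambda(\lambda e-h)=-h$. Differentiating (\ref{F}) at $(e,h)$ in the
direction $(x,y)$, we obtain for every $\lambda\in\C$
\[
0=\diff_{\lambda e-h}P(\lambda x-y)
=\diff_{-h}P\bigl(\sigma_\lambda(\lambda x-y)\bigr).
\]
By (\ref{kernel}), the component of $\sigma_\lambda(\lambda x-y)$ in $\g_0$
is zero. As $\ad_e$ raises the degree by one, this reads
\[
-y+\sum_{k\geqslant0}\frac{(-1)^k}{k!}\,\lambda^{k+1}\ad_e^k(x_{-k})=0
\qquad\text{for all }\lambda\in\C .
\]
Hence $y=0$ and $\ad_e^k(x_{-k})=0$ for all $k\geqslant0$. By (B), $x=0$.

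Finally, the $F_{j,i}$ are polynomials on the affine space $\TP$. The set
where their differentials are independent is Zariski open and non-empty,
hence dense.
\end{proof}

\subsubsection{The rank of the Poisson structure}

\begin{proposition}\label{rank}
The rank of the Poisson structure of $\TP$ at $(L,M)$ is
\begin{equation}\label{pointrank}
\dim[L-M,\g]+2\dim[M_{-1},\h].
\end{equation}
Its maximum is $\Rk(\TP,\PB)=2N+2\ell$.
\end{proposition}

\begin{proof}
The cotangent space of $\TP$ is $\g^2/(\g_{<0}\times\g_{\geqslant2})$, which
the components $(u,q_0,q_1)$ identify with $\g\times\h\times\g_1$. On this
space, (\ref{onT}) is the direct sum of two skew forms. The first, on $\g$,
has rank $\dim[L-M,\g]$. The second, on $\h\times\g_1$, has rank
$2\dim[M_{-1},\h]$, because the Killing form pairs $\g_{-1}$ and $\g_1$
perfectly. This proves (\ref{pointrank}).

By (C), the number (\ref{pointrank}) is at most $2N+2\ell$. Put
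$f:=\sum_ie_{-\alpha_i}$ and take $(L,M)=(e+f+h,\,e+f)\in\TP$, so that
$L-M=h$ and $M_{-1}=f$. We have $\dim[h,\g]=2N$, and $\dim[f,\h]=\ell$ since
the simple roots form a basis of $\h^*$. The bound is therefore attained.
\end{proof}

\end{document}
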